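\documentclass[oneside,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lcap}{cap}

\begin{document}

\title[Capacity criteria for strong regularity]{Capacity criteria for normality and strong regularity of $R(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact plane set $K$, let $\gamma_K(r)$ be the infimum, over $z\in K$, of the analytic capacity of $D(z,r)\sm K$. It is shown that $R(K)$ is normal whenever $\int_0^1\sqrt{\log(1/\gamma_K(r))}\,dr<\infty$. If $\gamma_K(r)$ is bounded below by a power of $r$, then $R(K)$ is weakly strongly regular and all its closed primary ideals are determined. In that case $R(K)$ is strongly regular exactly when it has no nonzero bounded point derivations. For Swiss cheeses with independent random centers, a condition on the radii is found that is necessary and sufficient for $R(K)$ to be almost surely normal. It is also shown that, in general, strong regularity of $R(K)$ is not preserved by real-linear maps of the plane.
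\end{abstract}

\maketitle

\section{Introduction}

This paper shows that normality and strong regularity of $R(K)$ follow from mild lower bounds on the size of the complement of $K$. Here $K$ is a nonempty compact subset of $\C$, and $R(K)$ is the closure in $C(K)$ of the rational functions having no poles on $K$. We begin by recalling the terminology and what is known.

The algebra $R(K)$ is \emph{nontrivial} if it differs from $C(K)$. It is \emph{normal} if for any two disjoint closed subsets of $K$ it contains a function equal to $0$ on one and to $1$ on the other. For closed $E\subset K$, let $J_E$ be the ideal of functions in $R(K)$ that vanish on a neighborhood of $E$ in $K$. For $x\in K$, put $J_x=J_{\{x\}}$ and let $M_x$ be the maximal ideal at $x$. The algebra is \emph{strongly regular at $x$} if $\ol{J_x}=M_x$, and \emph{weakly strongly regular at $x$} if $\ol{J_x}\supset M_x^m$ for some $m$. When no point is named, these conditions are required at every point. We write $\D$ for the open unit disc, $D(a,r)$ for the open disc of radius $r$ about $a$, and $2D(a,r)$ for $D(a,2r)$. As in \cite{FI}, a \emph{Swiss cheese} is a nowhere dense compact set $K\subset\ol\D$ with $R(K)$ nontrivial. If discs whose radii have sum less than $1$ are deleted from $\ol\D$, the resulting algebra is always nontrivial \cite[Lemma~24.1]{Stout}.

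McKissick \cite{Mc} found the first Swiss cheese for which $R(K)$ is normal, and K\"orner \cite{Ko} simplified the construction. Questions of Wilken \cite{Wilken} on strong regularity were answered by Feinstein \cite{F1}, who produced a nontrivial strongly regular uniform algebra, and three decades later by Izzo \cite{Izzo}, who produced one of the form $R(K)$. Feinstein and Izzo \cite{FI} then showed that every $m$ can occur as the least exponent with $\ol{J_x}\supset M_x^m$. All the planar examples that we know rest on McKissick's lemma: one first writes down special rational functions, and then deletes discs about their poles. This does not tell us whether a set given in advance has normal or strongly regular $R(K)$. By contrast, triviality, peak points, and bounded point derivations can be tested with the analytic capacity $\gamma$, by theorems of Vitushkin, Melnikov \cite[Chapter~VIII]{Gamelin}, and Hallstrom \cite{Hall}.

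Our first theorem supplies such tests for normality and strong regularity. Set
\[
\gamma_K(r)=\inf_{z\in K}\gamma\bigl(D(z,r)\sm K\bigr),
\qquad
H_k(x)=\sum_{n=1}^\infty 2^{n(k+1)}\gamma\bigl(A_n(x)\sm K\bigr),
\]
where $A_n(x)=\{z:2^{-n-1}<|z-x|<2^{-n}\}$. The second quantity is Hallstrom's series.

\begin{theorem}\label{main}
Let $K$ be a compact plane set.
\begin{enumerate}
\item[(a)] If $\displaystyle\int_0^1\sqrt{\log\frac1{\gamma_K(r)}}\,dr<\infty$, then $R(K)$ is normal.
\item[(b)] Suppose that $\gamma_K(r)\geq r^N$ for some $N$ and all small $r$, and let $m>9N$ be an integer. If $E\subset K$ is closed and nonempty and $f\in R(K)$ satisfies $|f|=O(\dist(\cdot,E)^m)$, then $f\in\ol{J_E}$. In particular, $R(K)$ is weakly strongly regular.
\item[(c)] Under the hypothesis of {\rm(b)}, for each $x\in K$ there is a least integer $m(x)\geq1$ with $H_{m(x)}(x)=\infty$, and the closed ideals with hull $\{x\}$ are precisely
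\[
M_x\supsetneq\ol{M_x^2}\supsetneq\dots\supsetneq\ol{M_x^{m(x)}}=\ol{J_x}.
\]
Thus $R(K)$ is strongly regular at $x$ if and only if $H_1(x)=\infty$, that is, if and only if there is no nonzero bounded point derivation at $x$.
\end{enumerate}
\end{theorem}

For instance, $R(K)$ is normal as soon as every disc of small radius $r$ contains a hole of radius $\exp(-r^{-2+\eps})$, however the holes are arranged. Vitushkin's theorem says that $R(K)$ is trivial if $\gamma_K(r)\geq cr^2$. By Theorem~\ref{main}, it is strongly regular if $\gamma_K(r)\geq cr^2/\log(1/r)$ for small $r$. There is room between these two conditions, and the main examples of \cite{Izzo} and \cite{FI} can now be replaced by a single formula. Put $\delta_k=2^{-2^k}$ and $\Lambda_k=\delta_k(\Z+i\Z)$.

\begin{corollary}\label{explicit}
Let $m\geq1$ be an integer, and let $K$ be obtained from $\ol\D$ by deleting the discs $D(a,2^{-k}\delta_k^2|a|^{m-1})$ with $k\geq4$, $a\in\Lambda_k$, and $0<|a|\leq1$. Then $K$ is a Swiss cheese, $R(K)$ is strongly regular at each point other than $0$, and $m$ is the least positive integer with $\ol{J_0}\supset M_0^m$.
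\end{corollary}

When the holes are placed at random, the question of normality has a complete answer. Let $r_1\geq r_2\geq\dots>0$ satisfy $\sum r_j\leq1/3$, and let $a_1,a_2,\dots$ be independent and uniformly distributed in $\D$. We call $K=\ol\D\sm\bigcup_jD(a_j,r_j)$ the \emph{random Swiss cheese with radii $r_j$}. Let $n(t)$ be the number of indices $n\geq1$ with $\sum_{j\geq n}r_j\geq e^{-t}$, and set
\[
\kappa(t)=1+\sum_{j\leq n(t)}\frac1{\log(1/r_j)}.
\]

\begin{theorem}\label{random}
For the random Swiss cheese $K$ with radii $r_j$, the following hold almost surely.
\begin{enumerate}
\item[(a)] $R(K)$ is normal if and only if
\begin{equation}\label{KO}
\int_1^\infty\frac{dt}{t\sqrt{\kappa(t)}}<\infty.
\end{equation}
\item[(b)] If $r_j\geq j^{-N}$ for some $N$ and all large $j$, then $R(K)$ is weakly strongly regular, and it is strongly regular if and only if $\sum r_j\log(1/r_j)=\infty$.
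\end{enumerate}
\end{theorem}

No regularity of the sequence of radii is assumed in (a). If $\log(1/r_j)$ is comparable to $j/(\log j)^\beta$ with $\beta\geq0$, then $\kappa(t)$ is comparable to $(\log t)^{\beta+1}$, so normality holds exactly when $\beta>1$. With $r_j$ comparable to $1/(j\log^2j)$, almost every choice of centers gives a nontrivial strongly regular algebra. Theorem~\ref{random} also shows that the exponent $1/2$ in Theorem~\ref{main}(a) cannot be lowered; see the end of its proof. The closest earlier results in the negative direction that we know are Sibilev's uniqueness theorem for series of simple fractions \cite{Sib} and Feinstein's Swiss cheese on which $R(K)$ is quasianalytic along a segment \cite{F2}.

We do not characterize normality or strong regularity for all compact sets. For strong regularity there is an obstacle to doing so in the classical manner. Tolsa proved that analytic capacity is semiadditive, and that bilipschitz maps change it by at most a bounded factor \cite{T1,T2}. The conditions of Vitushkin, Melnikov, and Hallstrom are therefore bilipschitz invariant. By the next theorem, no condition with this invariance can characterize strong regularity, or weak strong regularity, unless the class of sets is restricted, as it is in Theorem~\ref{main}(c).

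\begin{theorem}\label{linear}
There are a compact plane set $K$ and an invertible real-linear map $T$ of $\C$ such that $R(TK)$ is strongly regular but $R(K)$ is not weakly strongly regular.
\end{theorem}

All our positive results come from one quantitative statement. Write $\lcap$ for logarithmic capacity. Given $t,\rho>0$ and $0<\theta<1$, we say that $\C\sm K$ is \emph{$(t,\theta)$-thick at scale $\rho$} if
\[
\lcap\bigl(D(z,\rho)\sm(K\cup G)\bigr)\geq\theta\rho
\]
for every $z\in\C$ and every open set $G$ with $\gamma(G)\leq e^{-t}$.

\begin{theorem}\label{cutoff}
Suppose that $\C\sm K$ is $(2^k,\theta)$-thick at scale $\rho_k$ for every $k\geq k_0$, and that $\sum\rho_k<\infty$. Put $\Phi_k=\sum_{l\geq k}\rho_l$. Then there is a constant $C$ with the following property. If $k\geq k_0$ and $E,F\subset K$ are closed sets with $\dist(E,F)\geq C\Phi_k$, then some $f\in R(K)$ satisfies
\[
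f|E=0,\qquad f|F=1,\qquad \|f\|_K\leq C\exp(3\cdot2^k).
\]
In particular, $R(K)$ is normal.
\end{theorem}

We will see that for random Swiss cheeses the hypothesis of Theorem~\ref{cutoff} is almost surely necessary for normality, as well as sufficient.

Theorem~\ref{cutoff} is proved in Section~\ref{S2}. Section~\ref{S3} collects capacity estimates and known facts about ideals, and Section~\ref{S4} contains the probabilistic arguments. Theorems~\ref{main}, \ref{random}, and~\ref{linear} and Corollary~\ref{explicit} are proved in Section~\ref{S5}. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Annihilating measures and cutoff functions}\label{S2}

The capacity of a Borel set means the supremum of the capacities of its compact subsets. We use the following standard facts; see \cite{Garnett,Ransford}. For a Borel set $E$,
\begin{equation}\label{area}
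\bigl(\operatorname{area}(E)/\pi\bigr)^{1/2}\leq\gamma(E)\leq\lcap(E).
\end{equation}
If $E$ is bounded and carries a probability measure $\sigma$, then
\begin{equation}\label{energy}
\begin{aligned}
\log\lcap(E)&\geq\iint\log|x-y|\,d\sigma(x)\,d\sigma(y),\\
\gamma(E)&\geq c\Bigl(\iint\frac{d\sigma(x)\,d\sigma(y)}{|x-y|}\Bigr)^{-1}.
\end{aligned}
\end{equation}
The last double integral is the \emph{Newtonian energy} of $\sigma$. The Cauchy transform of a compactly supported complex measure $\nu$ is $\hat\nu(z)=\int(w-z)^{-1}d\nu(w)$. We need two results of Tolsa, for which see \cite[Theorems~1.1 and~1.4]{T1} and \cite[Proposition~4.16]{T3}.

\begin{theorem}\label{Tolsa}
There is an absolute constant $C_0\geq1$ such that
\begin{enumerate}
\item[(a)] $\gamma(E\cup F)\leq C_0(\gamma(E)+\gamma(F))$ for all Borel sets $E$ and $F$;
\item[(b)] $\gamma(\{z\notin K:|\hat\nu(z)|>\lambda\})\leq C_0\|\nu\|/\lambda$ for every complex measure $\nu$ on a compact set $K$ and every $\lambda>0$.
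\end{enumerate}
\end{theorem}

Tolsa's work was applied to annihilating measures, in the setting of mean polynomial approximation, by Brennan \cite{Brennan} and by Aleman, Richter, and Sundberg \cite{ARS}. We combine it with the iteration in Domar's proof \cite{Domar} of Levinson's $\log\log$ theorem.

\begin{lemma}\label{growth}
Let $0<\theta<1$, and put $q=1-\log2/\log(4/\theta)$. Let $u$ be subharmonic near $\ol D(w,3\rho)$, and suppose that $u\leq0$ on a Borel subset of $D(w,\rho)$ of logarithmic capacity at least $\theta\rho$. If $u(w)>0$, then $u(w')\geq u(w)/q$ for some $w'\in\ol D(w,3\rho)$.
\end{lemma}

\begin{proof}
Choose a compact set $F\subset D(w,\rho)$ with $\lcap(F)\geq\theta\rho/2$ on which $u\leq0$. Let $\sigma$ be its equilibrium measure, and set
\[
g(\zeta)=\frac1{\log(4/\theta)}\int\log\frac{2\rho}{|\zeta-\xi|}\,d\sigma(\xi).
\]
Then $g\leq1$ everywhere by Frostman's theorem, $g\leq0$ on $\partial D(w,3\rho)$, and $g(w)\geq1-q$. Let $M>0$ be the maximum of $u$ on $\ol D(w,3\rho)$. The function $u-M(1-g)$ is subharmonic in $D(w,3\rho)\sm F$ and has nonpositive upper limit at each boundary point. Hence $u(w)\leq M(1-g(w))\leq qM$.
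\end{proof}

For the rest of the section assume the hypothesis of Theorem~\ref{cutoff}, let $k\geq k_0$, and fix a positive integer $p$ with $q^{-p}\geq3$. The point of the next estimate is that it does not involve the mass of $\mu$ outside $W$.

\begin{lemma}\label{transform}
Let $\mu$ be a measure on $K$ annihilating $R(K)$, let $W\subset\C$ be open, and let $h$ be the Cauchy transform of $\mu|(K\sm W)$. If $\ol D(z,3p\Phi_k)\subset W$, then
\[
|h(z)|\leq C_0\exp(2^{k+1})\,|\mu|(W).
\]
\end{lemma}

\begin{proof}
Put $\nu=\mu|W$, fix $b>\|\nu\|$, and set $u=\log(|h|/(C_0b))$. This function is subharmonic in $W$. Since $\hat\mu=0$ off $K$, we have $h=-\hat\nu$ on $W\sm K$. By Theorem~\ref{Tolsa}(b), the open set
\[
G_l=\{\zeta\notin K:|\hat\nu(\zeta)|>C_0b\exp(2^l)\}
\]
satisfies $\gamma(G_l)\leq\exp(-2^l)$. Moreover, $u\leq2^l$ on $W\sm(K\cup G_l)$.

Suppose that $l\geq k$, that $u(z_l)\geq2^{l+1}$, and that $\ol D(z_l,3p\rho_l)\subset W$. Thickness allows us to apply Lemma~\ref{growth} $p$ times to $u-2^l$. We obtain a point $z_{l+1}\in\ol D(z_l,3p\rho_l)$ with $u(z_{l+1})\geq2^l+3\cdot2^l=2^{l+2}$. If $u(z)\geq2^{k+1}$, we can start at $z_k=z$ and continue indefinitely. Then $u$ is unbounded above on the compact set $\ol D(z,3p\Phi_k)$, which is impossible. Thus $u(z)<2^{k+1}$. Now let $b$ decrease to $\|\nu\|$.
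\end{proof}

\begin{lemma}\label{approximate}
There is a constant $C$, depending only on the diameter of $K$, with the following property. If $E,F\subset K$ are closed and nonempty and $\dist(E,F)>9p\Phi_k$, then for every $0<\eps<1$ there is $g\in R(K)$ with
\[
\|g\|_E\leq\eps,\qquad\|1-g\|_F\leq\eps,\qquad\|g\|_K\leq C\exp(3\cdot2^k).
\]
\end{lemma}

\begin{proof}
Put $d=\dist(E,F)$ and $W=\C\sm(E\cup F)$. Note that $d>\rho_k>\exp(-2^k)$, since otherwise $G=D(z,\rho_k)$ would violate thickness. Choose a smooth function $\varphi$ that equals $1$ within distance $d/3$ of $F$, vanishes beyond distance $2d/3$ from $F$, and satisfies $|\nabla\varphi|\leq C/d$. Let $\mu$ and $h$ be as in Lemma~\ref{transform}. That lemma applies on the support of $\bar\partial\varphi$, so the Cauchy--Green formula gives
\[
|\mu(F)|=\Bigl|\int_{E\cup F}\varphi\,d\mu\Bigr|=\frac1\pi\Bigl|\int h\,\bar\partial\varphi\,dA\Bigr|\leq M|\mu|(W),
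\]
where $M=C\exp(3\cdot2^k)$.

Take a continuous $\psi:K\to[0,1]$ with $\psi|E=0$ and $\psi|F=1$. Let $B$ be the set of functions in $C(K)$ that vanish on $E\cup F$ and have norm at most $M+1$. Suppose that $\psi$ is not in the closure of the convex set $R(K)+B$. The Hahn--Banach theorem then gives a measure $\mu$ annihilating $R(K)$ with $|\int\psi\,d\mu|>(M+1)|\mu|(W)$. This contradicts the inequality above, because $|\int\psi\,d\mu|\leq|\mu(F)|+|\mu|(W)$. So there are $g\in R(K)$ and $b\in B$ with $\|\psi-g-b\|_K\leq\eps$, and this $g$ is as required.
\end{proof}

Since the norm bound does not depend on $\eps$, the error can be removed by successive corrections, much as in McKissick's infinite product.

\begin{proof}[Proof of Theorem~\ref{cutoff}]
We may assume that $E$ and $F$ are nonempty and that $d=\dist(E,F)\geq19p\Phi_k$. For $n\geq1$ put $E_n=\{z\in K:\dist(z,E)\leq d/(4n)\}$, and define $F_n$ similarly. Since $\Phi_l\to0$, Lemma~\ref{approximate} gives numbers $N_n\geq1$ with the following property. For every $\eps>0$ there are $g_n,h_n\in R(K)$ of norm at most $N_n$ such that each of
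\[
\|1-g_n\|_{E_{n+1}},\quad\|g_n\|_{K\sm E_n},\quad\|1-h_n\|_{F_{n+1}},\quad\|h_n\|_{K\sm F_n}
\]
is at most $\eps$. We construct $f_0,f_1,\dots$ in $R(K)$ with
\begin{equation}\label{error}
\max\bigl\{\|f_n\|_{E_{n+1}},\ \|1-f_n\|_{F_{n+1}}\bigr\}\leq2^{-n-2}/N_{n+1}.
\end{equation}
As $\dist(E_1,F_1)>9p\Phi_k$, Lemma~\ref{approximate} provides $f_0$ with $\|f_0\|_K\leq C\exp(3\cdot2^k)$. Given $f_{n-1}$, choose $\eps$ with $\eps(2\|f_{n-1}\|_K+1)\leq2^{-n-2}/N_{n+1}$, take the corresponding $g_n$ and $h_n$, and set
\[
f_n=f_{n-1}-g_nf_{n-1}+h_n(1-f_{n-1}).
\]
Then (\ref{error}) holds. Estimating separately on and off $E_n$ gives $\|g_nf_{n-1}\|_K\leq2^{-n-1}$, and likewise $\|h_n(1-f_{n-1})\|_K\leq2^{-n-1}$. Hence $(f_n)$ converges to some $f\in R(K)$ with $\|f\|_K\leq\|f_0\|_K+1$. By (\ref{error}), $f|E=0$ and $f|F=1$.
\end{proof}

\section{Some preliminary results}\label{S3}

The function $\gamma_K$ is nondecreasing, and $\gamma_K(r)\leq r$. By considering whether or not $D(w,r)$ meets $K$, we see that
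\begin{equation}\label{everywhere}
\gamma\bigl(D(w,2r)\sm K\bigr)\geq\gamma_K(r)\qquad\text{for every }w\in\C.
\end{equation}

\begin{lemma}\label{density}
There are absolute constants $t_0$ and $\theta_0$ such that if $t\geq t_0$, $r\leq1$, and $\gamma_K(r)\geq e^{-t/2}$, then $\C\sm K$ is $(t,\theta_0)$-thick at some scale $\rho\leq10r\sqrt t$.
\end{lemma}

\begin{proof}
Choose $t_0\geq1$ with $e^{t_0/2}\geq3C_0$. Put $n=\lceil\sqrt t\,\rceil$ and $\rho=5nr$. Let $z\in\C$, and let $G$ be open with $\gamma(G)\leq e^{-t}$. Let $w$ range over an $n\times n$ square grid of spacing $5r$ centered at $z$. The discs $D(w,2r)$ lie in $D(z,\rho)$. By (\ref{everywhere}) and Theorem~\ref{Tolsa}(a), the set $D(w,2r)\sm(K\cup G)$ has analytic capacity at least $2e^{-t}$. By (\ref{area}) it therefore carries a probability measure $\sigma_w$ with $\iint\log(1/|x-y|)\,d\sigma_w\,d\sigma_w\leq t$.

Let $\sigma$ be the average of the $\sigma_w$. If $w\neq w'$, then points of $D(w,2r)$ and $D(w',2r)$ are at least $|w-w'|/5$ apart. Hence
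\[
\iint\log\frac\rho{|x-y|}\,d\sigma\,d\sigma\leq\frac{t+\log(5n)}{n^2}+\frac1{n^2}\sum_{\substack{v\in\Z+i\Z\\0<|v|<2n}}\log\frac{5n}{|v|}\leq C,
\]
with $C$ absolute. By (\ref{energy}) we may take $\theta_0=e^{-C}$.
\end{proof}

Let $\sigma_D$ denote normalized area measure on a disc $D=D(a,r)$. Then $\int|x-y|^{-1}d\sigma_D(y)\leq\min\{2/r,\,4/|x-a|\}$. Consequently, if $D'$ is a disc with center $a'$,
\begin{equation}\label{discs}
\iint\frac{d\sigma_D\,d\sigma_D}{|x-y|}\leq\frac2r,
\qquad
\iint\frac{d\sigma_D\,d\sigma_{D'}}{|x-y|}\leq\frac{16}{|a-a'|}.
\end{equation}

Given a compact convex set $B\subset\ol\D$ with nonempty interior and a function $\omega:B\sm\{0\}\to(0,1]$, put
\[
K(B,\omega)=B\sm\bigcup_{k\geq4}\ \bigcup_{0\neq a\in\Lambda_k\cap B}D\bigl(a,2^{-k}\delta_k^2\omega(a)\bigr).
\]
This set is nowhere dense. Each deleted disc with center $a$ has radius less than $|a|/2$. Since $\ol\D$ contains at most $5\delta_k^{-2}$ points of $\Lambda_k$, the radii have sum at most $5/8$.

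\begin{lemma}\label{lattice}
Let $K=K(B,\omega)$, and let $T$ be an invertible real-linear map of $\C$. If $\Delta\subset B\sm\{0\}$ is a disc of sufficiently small radius $s$, and $\omega\geq\eta>0$ on $\Delta$, then
\[
\gamma\bigl(T(\Delta\sm K)\bigr)\geq c\,\eta s^2/\log(1/s),
\]
where $c$ depends only on $T$.
\end{lemma}

\begin{proof}
Choose $k$ with $\delta_{k-1}\leq s<\delta_{k-2}$. Then $\delta_k\leq s^2$ and $2^k\leq C\log(1/s)$. The number $N$ of points of $\Lambda_k$ within $s/2$ of the center of $\Delta$ is comparable to $s^2/\delta_k^2$. The discs $D$ of radius $r=2^{-k}\delta_k^2\eta$ about these points lie in $\Delta\sm K$. By (\ref{discs}), the average of the measures $\sigma_D$ has Newtonian energy at most
\[
\frac2{Nr}+\frac{16}N\sum_{\substack{a\in\Lambda_k\\0<|a|\leq s}}\frac1{|a|}\leq\frac{C2^k}{\eta s^2}+\frac Cs\leq\frac{C\log(1/s)}{\eta s^2}.
\]
Pushing the measure forward by $T$ changes its energy by a bounded factor. Now apply (\ref{energy}).
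\end{proof}

We also need some known facts about ideals. A closed ideal with hull $\{x\}$ in a normal uniform algebra contains $\ol{J_x}$ \cite[Proposition~4.1.20(iv)]{Dales}. In $R(K)$, the closed ideal $\ol{M_x^k}$ is generated by $(z-x)^k$ \cite[Remark~2.7]{FI}. In the following theorem, the equivalence of (b) and (c) is due to Hallstrom \cite{Hall}. The other assertions are in \cite[Lemmas~1.4, 2.6, and~2.9]{FI}. The sufficient condition at the end goes back to Browder (see \cite{Wermer}).

\begin{theorem}\label{Hallstrom}
For a compact plane set $K$, a point $x\in K$, and an integer $k\geq1$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\ol{M_x^k}\neq\ol{M_x^{k+1}}$;
\item[(b)] the functional $f\mapsto f^{(k)}(x)$ is bounded, with respect to $\|\cdot\|_K$, on the rational functions with poles off $K$;
\item[(c)] $H_k(x)<\infty$.
\end{enumerate}
These conditions hold if $x\in\D$ and $K=\ol\D\sm\bigcup D_j$, where the $D_j$ are open discs whose radii $r_j$ satisfy $\sum r_j\dist(x,D_j)^{-k-1}<\infty$.
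\end{theorem}

The last result of this section is due to Izzo \cite[Theorem~4.1]{Izzo2}.

\begin{theorem}\label{local}
Let $A$ be a normal uniform algebra on $X$, and let $Y$ be a closed neighborhood of $x\in X$. If the uniform closure of $A|Y$ is strongly regular at $x$, then so is $A$.
\end{theorem}

\section{Random Swiss cheeses}\label{S4}

In this section $K$ is the random Swiss cheese with radii $r_j$. We write
\[
D_j=D(a_j,r_j),\quad L_j=\log\frac1{r_j},\quad S_n=\sum_{j\leq n}\frac1{L_j},\quad\tau(s)=\sum_{r_j\leq s^4}r_j.
\]
Note that $r_j\leq1/j$ and $L_j\geq1$. A \emph{dyadic} number is an integer power of $2$. An \emph{$s$-disc} is a disc of radius $s$ that is contained in $\D$ and has its center in $s(\Z+i\Z)$. There are $O(s^{-2})$ of these. For small $s$ and $z\in\ol\D$, the disc $D(z,5s)$ contains $2\Delta$ for some $s$-disc $\Delta$.

To obtain lower bounds for capacities in all $s$-discs at once, we discard the holes that fall too close to earlier ones.

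\begin{lemma}\label{select}
Let $\Delta\subset\D$ be a disc of radius $s$. Let $U\geq0$ be a symmetric Borel kernel on $\Delta\times\Delta$ with $\int U(x,y)\,d\sigma_\Delta(y)\leq1$ for all $x\in\Delta$. Let $I$ be a finite set of indices, and let the nonrandom weights $w_j$ satisfy $0<w_j\leq\eta\leq1$ and $s^2\sum_{j\in I}w_j\geq8$. Then with probability at least $1-e^{-1/\eta}$ there is $J\subset I$ such that $a_j\in\Delta$ for $j\in J$ and
\[
1\leq\sum_{j\in J}w_j\leq2,\qquad\sum_{i,j\in J,\ i\neq j}w_iw_jU(a_i,a_j)\leq8.
\]
\end{lemma}

\begin{proof}
Examine the indices in $I$ in order. As long as the total accepted weight is less than $1$, accept $j$ if $a_j\in\Delta$ and $\sum w_iU(a_i,a_j)\leq2$, the sum being over the indices already accepted. If the total reaches $1$, the indices accepted by then form a suitable set $J$. After that time, accept $j$ whenever $a_j\in\Delta$.

By Markov's inequality, the conditional probability of accepting $j$, given the earlier centers, is always at least $s^2/2$. Let $X$ be the final accepted weight. Since $1-e^{-x}\geq x/2$ on $[0,1]$, successive conditioning gives
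\[
\mathbb E\,e^{-X/\eta}\leq\prod_{j\in I}\Bigl(1-\frac{s^2w_j}{4\eta}\Bigr)\leq e^{-2/\eta}.
\]
Thus $\mathbb P(X<1)\leq e^{-1/\eta}$.
\end{proof}

\begin{lemma}\label{lower}
There are absolute constants $c$ and $\theta_1$ such that the following hold almost surely.
\begin{enumerate}
\item[(a)] For all small dyadic $s$ with $\tau(s)\geq s$, we have $\gamma_K(5s)\geq cs^2\tau(s)$.
\item[(b)] Suppose that $S_n\to\infty$, and let $n_l$ be the least $n$ with $S_n\geq4^l$. For all large $l$, the set $\C\sm K$ is $(t,\theta_1)$-thick at scale $40\cdot2^{-l}$ whenever $e^{-t}\leq r_{n_l}/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose a finite set $I\subset\{j:r_j\leq s^4\}$ with $\sum_Ir_j\geq\tau(s)/2$. Apply Lemma~\ref{select} with
\[
U(x,y)=\frac s{2|x-y|},\qquad w_j=\frac{16r_j}{s^2\tau(s)},\qquad\eta=16s.
\]
By the Borel--Cantelli lemma, almost surely a set $J$ exists for every $s$-disc $\Delta$ once $s$ is small. The measure $\sum_Jw_j\sigma_{D_j}$ is carried by $2\Delta\sm K$ and has mass at least $1$. By (\ref{discs}), its Newtonian energy is at most $256/s+64/(s^2\tau(s))$. Since $\tau(s)<1$, the claim follows from (\ref{energy}).

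(b) Put $s=8\cdot2^{-l}$ and $I=\{j:2^l<j\leq n_l\}$. Then $\sum_I1/L_j\geq4^l/2$. Apply Lemma~\ref{select} with
\[
U(x,y)=\frac12\log\frac{2s}{|x-y|},\qquad w_j=\frac1{4L_j},\qquad\eta=\frac1{4l\log2}.
\]
The probability of failure is at most $16^{-l}$, and there are $O(4^l)$ $s$-discs. So almost surely, for all large $l$, a set $J$ exists for every $s$-disc $\Delta$. Since $r_j<s$ for $j\in I$, the measure $\sigma=\sum_Jw_j\sigma_{D_j}$ is carried by $2\Delta\sm K$.

Consider the kernel $\log(4s/|x-y|)$, which is positive on $2\Delta\times2\Delta$. By superharmonicity, the mutual energy of $\sigma_{D_i}$ and $\sigma_{D_j}$ for this kernel is at most $\log(4s/|a_i-a_j|)$. The energy of $\sigma_{D_j}$ is at most $2L_j$, and $\sum_J2L_jw_j^2\leq1$. Hence the energy of $\sigma$ is bounded by an absolute constant.

If $G$ is open and $\gamma(G)\leq r_{n_l}/2$, then $\sigma_{D_j}(G)\leq1/4$ for each $j\in I$, by (\ref{area}). The restriction of $\sigma$ to $\C\sm G$ thus has mass at least $3/4$ and bounded energy. By (\ref{energy}), $\lcap(2\Delta\sm(K\cup G))\geq cs$. This gives the required bound in $D(z,5s)$ when $z\in\ol\D$. When $z\notin\ol\D$, the disc $D(z,5s)$ contains a disc of radius $s$ disjoint from $K$, and the bound follows from (\ref{area}).
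\end{proof}

We turn to the failure of normality. The method is to spread the smallness of a function along a segment, using cruder and cruder holomorphic approximations. It is familiar from the theory of quasianalytic classes in the sense of Bernstein and Beurling; see \cite{BNS}. The next lemma carries out one step in the presence of holes.

\begin{lemma}\label{spread}
Let $y\in\R$ and $s>0$, and let
\[
Q(\zeta)=\sum_jw_j\log\frac{25s}{|\zeta-a_j|}
\]
be a finite sum in which $|a_j-y|<5s$, $w_j>0$, and $\sum w_j\leq10^{-3}$. Put $X=\{\zeta\in\ol D(y,4s):Q(\zeta)\leq1\}$. Let $F\subset[y-s,y]$ be compact, of length at least $s/2$. Suppose that $g$ is holomorphic near $X$, that $|g|\leq M$ on $X$, and that $|g|\leq\eta M$ on $F\cap X$, where $M>0$ and $0<\eta<1$. Then $|g|\leq\eta^{1/20}M$ on a subset of $X\cap[y,y+s]$ of length at least $9s/10$.
\end{lemma}

\begin{proof}
Set
\[
P(\zeta)=\frac1{4|F|}\int_F\log\frac{3s}{|\zeta-\xi|}\,d\xi.
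\]
Then $P$ is continuous, and it is harmonic off $F$. We have $P\leq(1+\log12)/4<1$ everywhere, $P\leq0$ on $\partial D(y,4s)$, and $P\geq\frac14\log\frac32>\frac1{10}$ on $[y,y+s]$. Also $Q\geq0$ on $\ol D(y,4s)$. The function
\[
\frac{\log(|g|/M)}{\log(1/\eta)}+P-Q
\]
is subharmonic in $\{\zeta\in D(y,4s):Q(\zeta)<1\}\sm F$. Every boundary point of this set lies on the circle, on $\{Q=1\}$, or on $F$, and in each case the function is nonpositive there. So it is nonpositive throughout. In particular, $|g|\leq\eta^{1/20}M$ at every point of $(y,y+s]$ where $Q\leq1/20$. The mean of $Q$ over $[y,y+s]$ is at most $10^{-3}(1+\log50)<1/200$, so the remaining points have length at most $s/10$.
\end{proof}

\begin{proposition}\label{unique}
Suppose that the integral in {\rm(\ref{KO})} diverges. Then almost surely $K$ contains a real interval $[\alpha,\beta]$, with $\alpha<\beta$, such that if $\alpha<b<\beta$ and $f\in R(K)$ vanishes on $[\alpha,b]$, then $f(\beta)=0$.
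\end{proposition}

\begin{proof}
Put $\delta=10^{-3}$, $A=e^{6/\delta}$, $\eps=\delta/(324A)$, and $t_k=50^k$. We first show that the following three statements hold almost surely.
\begin{enumerate}
\item[(i)] There is $j_0$ such that $|\operatorname{Im}a_j|\geq6Ar_j$ for all $j>j_0$.
\item[(ii)] For all large $k$, the function $V_k(x)=\sum_{j>n(t_k)}2r_j/|x-a_j|$ satisfies $\int_{-1}^1V_k\,dx\leq k^2e^{-t_k}$.
\item[(iii)] Put $I_s=\{j:S_j\leq\eps s^{-2},\ r_j\leq s/A\}$. For all small dyadic $s$ and all $y\in[-1,1]$,
\[
\sum_{j\in I_s,\ |a_j-y|<5s}\frac1{\log(s/r_j)}\leq\delta.
\]
\end{enumerate}
Statement (i) follows from the Borel--Cantelli lemma, as $\sum r_j<\infty$. So does (ii), by Markov's inequality, since the expectation of the integral is at most $8e^{-t_k}$.

For (iii), it suffices to treat the $O(1/s)$ points $y\in s\Z\cap[-1,1]$, with $6s$ in place of $5s$. Put $w_j=1/\log(s/r_j)$ and $\lambda=(3/\delta)\log(1/s)$. For one such $y$, the probability that the sum exceeds $\delta$ is at most
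\[
\exp\Bigl(-\lambda\delta+36s^2\sum_{j\in I_s}(e^{\lambda w_j}-1)\Bigr).
\]
There are at most $s^{-3/2}$ indices $j\in I_s$ with $r_j>s^{3/2}$. For each of them $w_j\leq\delta/6$, so $e^{\lambda w_j}\leq s^{-1/2}$. For the other indices in $I_s$ we have $w_j\leq3/L_j$ and $\lambda w_j\leq6/\delta$, so $e^{\lambda w_j}-1\leq3A\lambda/L_j$. As $\sum_{I_s}1/L_j\leq\eps s^{-2}$, the probability is at most
\[
\exp(-\lambda\delta+36+108A\lambda\eps)=e^{36}s^2.
\]
Summing over $y$ and over dyadic $s$ proves (iii).

Now fix centers for which (i)--(iii) hold and no two of the circles $\partial\D,\partial D_1,\partial D_2,\dots$ are tangent or equal. Since $\sum r_j<1$, there is a nondegenerate interval $[\alpha,\beta]\subset(-1,1)$ disjoint from $\ol{D_1},\dots,\ol{D_{j_0}}$. By (i) it is disjoint from every $\ol{D_j}$. Fix $b\in(\alpha,\beta)$.

Let $s_k$ be the largest dyadic number not exceeding $\min\{\sqrt{\eps/\kappa(t_k)},\,1/k\}$. The sequence $\kappa(t_k)^{-1/2}$ is nonincreasing and, by hypothesis, not summable. So Cauchy's condensation test gives $\sum s_k=\infty$. Call $k$ \emph{usable} if $s_k\geq k^{-2}$. The sum of $s_k$ over the usable $k$ also diverges.

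Let $f$ be a rational function with poles off $K$ and $\|f\|_K<1$. Say that $\mathcal P(y,k)$ holds if $[\alpha,y]$ can be divided into finitely many intervals of length at most $s_k$, on at least four fifths of each of which $|f|\leq\exp(-t_k/2)$. Note that $\mathcal P(y,k)$ implies $\mathcal P(y,k-1)$. We claim that there is $k_*$, independent of $f$, such that for usable $k\geq k_*$ and $b\leq y\leq\beta-s_k$,
\begin{equation}\label{step}
\mathcal P(y,k)\quad\text{implies}\quad\mathcal P(y+s_k,k-1).
\end{equation}

To prove this, put $D_0=\D$ and $r_0=1$. For large $N$, the function $f$ is holomorphic near $K_N=\ol\D\sm\bigcup_{j=1}^ND_j$ and is bounded by $1$ on $K_N$. Cauchy's formula on $K_N$ gives $f=\sum_{j\geq0}f_j$ on $[\alpha,\beta]$. Here $f_j$ is the Cauchy integral of $f$ over $\partial K_N\cap\partial D_j$ for $j\leq N$, and $f_j=0$ for $j>N$. Each $f_j$ is holomorphic off $\partial D_j$, and $|f_j(\zeta)|\leq r_j/\dist(\zeta,\partial D_j)$. Put $s=s_k$ and $g=\sum_{j\leq n(t_k)}f_j$. For large $k$ we have $n(t_k)\geq j_0$, and so $|f-g|\leq V_k$ on $[\alpha,\beta]$. Since $s\geq k^{-2}$, statement (ii) shows that for large $k$
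\begin{equation}\label{tail}
|f-g|\leq e^{-t_k/2}\quad\text{on $[\alpha,\beta]$, off a set of length at most $s/10$.}
\end{equation}

Let $J$ be the set of $j$ with $1\leq j\leq n(t_k)$, $r_j\leq s/A$, and $|a_j-y|<5s$. As $\kappa(t_k)\leq\eps s^{-2}$, we have $J\subset I_s$. By (iii) we may define $Q$ and $X$ as in Lemma~\ref{spread}, using the weights $w_j=1/\log(s/r_j)$ for $j\in J$. We estimate $g$ at a point $\zeta\in X$.

If $j\leq n(t_k)$ and $j\notin J$, then $\dist(\zeta,\partial D_j)\geq s/2$. For $j\leq j_0$ this holds because $k$ is large. For $j>j_0$ with $r_j>s/A$ it follows from (i). In the remaining case it holds because $|a_j-y|\geq5s$. These terms therefore contribute at most $4/s$.

If $j\in J$, put $d=|\zeta-a_j|$. From $Q(\zeta)\leq1$ we get $25r_j\leq d\leq9s$. The function $x\log(25s/x)$ increases on $(0,9s]$, so $d\log(25s/d)\geq r_j/w_j$. Hence $|f_j(\zeta)|\leq2r_j/d\leq2w_j\log(25s/d)$, and these terms contribute at most $2Q(\zeta)\leq2$. Thus $g$ is holomorphic near $X$, and $|g|\leq M=6k^2$ on $X$.

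Assume $\mathcal P(y,k)$, with $k$ so large that $s\leq b-\alpha$. The intervals of the subdivision that meet $(y-s,y)$ have total length at most $2s$. By (\ref{tail}), the compact set $F=\{x\in[y-s,y]:|g(x)|\leq2e^{-t_k/2}\}$ therefore has length at least $s-2s/5-s/10=s/2$. Lemma~\ref{spread} and (\ref{tail}) now show that, on at least four fifths of $[y,y+s]$,
\[
|f|\leq2Me^{-t_k/40}+e^{-t_k/2}\leq e^{-t_k/100}=\exp(-t_{k-1}/2),
\]
provided $k$ is large. This proves (\ref{step}).

Given $k_1\geq k_*$, choose $k_2$ so that the sum of $s_k$ over the usable $k\in(k_1,k_2]$ exceeds $2$. Suppose that $|f|\leq\exp(-t_{k_2}/2)$ on $[\alpha,b]$, so that $\mathcal P(b,k_2)$ holds. Let $k$ decrease from $k_2$, and apply (\ref{step}) at each usable $k$ for as long as possible. We must arrive at some $k>k_1$ and $y\in(\beta-s_k,\beta]$ for which $\mathcal P(y,k)$ holds. Hence
\[
\min\bigl\{|f(x)|:x\in[\alpha,\beta],\ \beta-x\leq2/k_1\bigr\}\leq\exp(-t_{k_1}/2).
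\]
Since $k_2$ does not depend on $f$, uniform approximation extends this inequality to every $f\in R(K)$ of norm less than $1$ that vanishes on $[\alpha,b]$. Letting $k_1\to\infty$ gives $f(\beta)=0$.
\end{proof}

\section{Proofs of the main theorems}\label{S5}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) The function $\lambda(r)=\log(1/\gamma_K(r))$ is finite and nonincreasing on $(0,1)$, and it tends to $\infty$ as $r\to0$. Let $b_k$ be the length of the interval $\{r\in(0,1):\lambda(r)>2^{k-1}\}$. For large $k$ we have $0<2b_k<1$ and $\lambda(2b_k)\leq2^{k-1}$. By Lemma~\ref{density}, $\C\sm K$ is then $(2^k,\theta_0)$-thick at a scale $\rho_k\leq20b_k2^{k/2}$. Moreover,
\[
\sum_{k\geq1}b_k2^{k/2}=\int_0^1\sum_{\substack{k\geq1\\2^{k-1}<\lambda(r)}}2^{k/2}\,dr\leq C\int_0^1\sqrt{\lambda(r)}\,dr<\infty.
\]
So Theorem~\ref{cutoff} applies.

(b) Apply Lemma~\ref{density} with $t=2^k$ and $r=\exp(-2^{k-1}/N)$. The hypothesis of Theorem~\ref{cutoff} holds, with $\Phi_k\leq\exp(-2^k/(3N))$ for large $k$. We obtain $f_k\in R(K)$, of norm at most $C\exp(3\cdot2^k)$, that vanishes where $\dist(\cdot,E)\leq\Phi_k$ and equals $1$ where $\dist(\cdot,E)\geq(C+1)\Phi_k$. Then $ff_k\in J_E$, and since $m>9N$,
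\[
\|f-ff_k\|_K\leq C\,\Phi_k^m\exp(3\cdot2^k)\to0.
\]
Taking $E=\{x\}$ and $f=(z-x)^m$ gives $\ol{J_x}\supset M_x^m$.

(c) By (a), $R(K)$ is normal, so $\ol{J_x}\subset\ol{M_x^k}$ for every $k$. By (b), equality holds for all large $k$. Once two consecutive closed powers of $M_x$ agree, so do all later ones. Theorem~\ref{Hallstrom} now shows that $m(x)$ exists and that the stated chain is correct. Every closed ideal with hull $\{x\}$ contains $\ol{J_x}$. The quotient $R(K)/\ol{J_x}$ is isomorphic to $\C[z]/((z-x)^{m(x)})$, whose proper ideals are the powers of its maximal ideal. Hence there are no other closed ideals with hull $\{x\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{explicit}]
We have $K=K(\ol\D,\omega)$ with $\omega(a)=|a|^{m-1}$, so $K$ is a Swiss cheese containing $0$. Each small disc $D(z,r)$ with $z\in K$ contains a disc in $\D$ of radius $cr$ at distance at least $cr$ from $0$. Lemma~\ref{lattice} thus gives $\gamma_K(r)\geq r^{m+2}$ for small $r$, and Theorem~\ref{main}(c) applies. By Lemma~\ref{lattice} again, for large $n$ the $n$th term of $H_m(0)$ is at least $c/n$. The same is true of $H_1(x)$ for each $x\in K\sm\{0\}$. So $m(0)\leq m$, and $m(x)=1$ for $x\neq0$. Finally, if $m\geq2$, the sum at the end of Theorem~\ref{Hallstrom}, taken at the origin and for order $m-1$, is at most
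\[
2^m\sum_{k\geq4}2^{-k}\sum_{\substack{a\in\Lambda_k\\0<|a|\leq1}}\frac{\delta_k^2}{|a|}<\infty.
\]
Hence $H_{m-1}(0)<\infty$, and $m(0)=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{random}]
(a) If the integral diverges, then almost surely $R(K)$ is not normal, by Proposition~\ref{unique}. Suppose that it converges. Then $S_n\to\infty$, and we may assume both conclusions of Lemma~\ref{lower}. Let $t$ be large, put $n=n(t)$, and let $s$ be dyadic with $e^{-t}/2<s\leq e^{-t}$.

If $r_n\leq s^4$, then $\tau(s)\geq\sum_{j\geq n}r_j\geq s$. Hence $\gamma_K(5s)\geq cs^3\geq e^{-4t}$. By Lemma~\ref{density}, $\C\sm K$ is $(8t,\theta_0)$-thick at a scale not exceeding $e^{-t/2}$.

If $r_n>s^4$, choose $l$ with $4^l\leq S_n<4^{l+1}$. Then $n_l\leq n$, so $r_{n_l}\geq r_n\geq2e^{-8t}$. By Lemma~\ref{lower}(b), $\C\sm K$ is $(8t,\theta_1)$-thick at a scale not exceeding $C/\sqrt{\kappa(t)}$.

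Take $t=2^{k-3}$ and $\theta=\min\{\theta_0,\theta_1\}$. Since (\ref{KO}) implies $\sum\kappa(2^k)^{-1/2}<\infty$, the hypothesis of Theorem~\ref{cutoff} holds, and $R(K)$ is normal.

(b) The probability that a given $s$-disc contains none of the first $\lceil3s^{-2}\log(1/s)\rceil$ centers is at most $s^3$. So almost surely, for all small dyadic $s$, every $s$-disc contains one of them. It follows that
\begin{equation}\label{cover}
\gamma_K(5s)\geq r_j\qquad\text{for }j=\lceil3s^{-2}\log(1/s)\rceil.
\end{equation}
If $r_j\geq j^{-N}$ for large $j$, then $\gamma_K(r)$ is bounded below by a power of $r$, so Theorem~\ref{main}(b) and (c) apply.

If $\sum r_jL_j=\infty$, then $\sum_l\tau(2^{-l})=\infty$. This series still diverges when the terms with $\tau(2^{-l})<2^{-l}$ are omitted. Each annulus $A_n(x)$ contains a disc of radius $2^{-n-2}$, so (\ref{everywhere}) gives $\gamma(A_n(x)\sm K)\geq\gamma_K(5\cdot2^{-n-6})$. By Lemma~\ref{lower}(a), almost surely $H_1(x)=\infty$ for every $x\in K$. Thus $R(K)$ is strongly regular.

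Suppose instead that $\sum r_jL_j<\infty$. The integral of $r_j|x-a_j|^{-2}$ over $\D\sm2D_j$ is at most $2\pi r_jL_j$. Almost every $x\in K$ lies on none of the circles $\partial D_j$ and in only finitely many of the discs $2D_j$. Hence $\sum r_j\dist(x,D_j)^{-2}<\infty$ for almost every $x\in K$. As $K$ has positive area, Theorem~\ref{Hallstrom} gives a point $x$ with $H_1(x)<\infty$. So $R(K)$ is not strongly regular.
\end{proof}

Note that (\ref{cover}) holds for any sequence of radii. For $r_j=4^{-j}$ it gives $\log(1/\gamma_K(r))=O(r^{-2}\log(1/r))$, while (\ref{KO}) fails. Thus Theorem~\ref{main}(a) becomes false if the square root is replaced by any smaller power.

In the last proof, the annihilating measure is adapted from the one that Izzo \cite{Izzo2} constructed using singular inner functions.

\begin{proof}[Proof of Theorem~\ref{linear}]
Let $B=\{re^{i\phi}:0\leq r\leq1,\ |\phi|\leq3\pi/8\}$, let $\omega(a)=\exp(-|a|^{-3/2})$, and put $K=K(B,\omega)$. Let $T(x+iy)=x+i\eta y$, with $\eta>0$ so small that $TB$ lies in the sector $|\arg z|\leq\pi/28$.

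We first show that $R(K)$ is not weakly strongly regular at $0$. Enumerate the deleted discs as $D_1,D_2,\dots$, and put $K_N=B\sm\bigcup_{j\leq N}D_j$. Let $\sigma$ be the sum of the arclength measures on $\partial B$ and on the sets $B\cap\partial D_j$. The function $h(z)=\exp(z^{-4/3})$ is holomorphic near $B\sm\{0\}$ and bounded on $\partial B\sm\{0\}$. If $D_j$ has center $a$, then on $B\cap\partial D_j$ we have
\[
|h|\leq\exp\bigl((2/|a|)^{4/3}\bigr)\leq C/\omega(a).
\]
Thus $h\in L^1(\sigma)$.

The measures $dz|\partial K_N$ have densities of modulus at most $1$ with respect to $\sigma$. Let $\mu$ be the measure whose density is a weak-star cluster point of these densities in $L^\infty(\sigma)$. Then $\mu$ is carried by $K$, and it annihilates $R(K)$ by Cauchy's theorem. If $f\in J_0$, then $fh$, with value $0$ at the origin, belongs to $R(K)$ by the localization theorem \cite[Theorem~26.1]{Stout}. So the finite measure $h\mu$ annihilates $\ol{J_0}$.

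No $\ol{D_j}$ contains $0$, so by Cauchy's theorem $z^mh$ has the same integral over $\partial K_N$ as over $\partial B$. Put $p=1+3(m+1)/4$. The substitution $w=z^{-4/3}$ carries $\partial B$ to the imaginary axis, indented to the right of the origin. Laplace's formula for $1/\Gamma$ therefore gives
\[
\Bigl|\int z^mh\,d\mu\Bigr|=\Bigl|\int_{\partial B}z^mh\,dz\Bigr|=\frac34\Bigl|\int e^ww^{-p}\,dw\Bigr|=\frac{3\pi}{2\Gamma(p)}\neq0.
\]
Hence $z^m\notin\ol{J_0}$ for every $m$.

Now put $K'=TK$. For $z\in K'$ and small $r$, the set $T^{-1}D(z,r)$ contains a disc in $B$ of radius $cr$ at distance at least $cr$ from $0$. By Lemma~\ref{lattice}, $\gamma_{K'}(r)\geq\exp(-Cr^{-3/2})$. By Lemma~\ref{density}, the hypothesis of Theorem~\ref{cutoff} then holds for $K'$ with $\Phi_k\leq C2^{-k/6}$. In particular, $R(K')$ is normal.

Let $x\in K'\sm\{0\}$, and put $Y=K'\cap\ol D(x,|x|/2)$. Lemma~\ref{lattice} gives $\gamma_Y(r)\geq cr^2/\log(1/r)$ for small $r$. So $R(Y)$ is strongly regular, by (\ref{everywhere}) and Theorem~\ref{main}(c). Since $K'$ is nowhere dense, Runge's theorem shows that $R(K')|Y$ is dense in $R(Y)$. By Theorem~\ref{local}, $R(K')$ is strongly regular at $x$.

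It remains to treat the origin. For $\eps>0$, put $g_\eps(z)=z\exp(-\eps z^{-7})$. On $TB$ we have $\operatorname{Re}z^{-7}\geq|z|^{-7}/\sqrt2$. Thus $g_\eps$ extends continuously to the convex set $TB$ and is holomorphic in its interior, so $g_\eps\in R(K')$. Also $g_\eps\to z$ uniformly on $K'$ as $\eps\to0$. Theorem~\ref{cutoff} gives $f_k\in J_0$, of norm at most $C\exp(3\cdot2^k)$, with $f_k=1$ where $|z|\geq C2^{-k/6}$. Therefore
\[
\|g_\eps-g_\eps f_k\|_{K'}\leq C\exp\bigl(3\cdot2^k-c\,\eps\,2^{7k/6}\bigr)\to0
\]
as $k\to\infty$. Hence $g_\eps\in\ol{J_0}$ for every $\eps$, and so $z\in\ol{J_0}$. Thus $R(K')$ is strongly regular at $0$ as well.
\end{proof}

\end{document}
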